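\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal{U}}

\title{Linear Hashing Is Optimal in Every Abelian Group,\\ and Exactly So Modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hash a bit string $x$ to $\sum_i x_ia_i$, where the $a_i$ are random elements of an abelian group $G$ of order $n$. For $G=\F_2^\ell$, Jaber, Kumar, and Zuckerman (STOC '25) bounded the expected maximum load of any $n$ keys by $16\log n/\log\log n$. We prove that in every abelian group it exceeds that of a fully random function by at most $3/2+o(1)$. For $G=\Z_n$, and whenever $|2G|\ge n^{\Omega(1)}$, the excess is at most $o(1)$, and we determine the asymptotic distribution of the maximum load for every key set. In these groups the maximum load exceeds $K\log n/\log\log n$ with probability $n^{-\Omega(\log K)}$ for all large $K$. This tail is optimal, and it holds in no other family of groups.
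\end{abstract}

\section{Introduction}

Jaber, Kumar, and Zuckerman \cite{JKZ} proved that a random matrix over $\F_2$ hashes any $n$ keys into $n$ bins with expected maximum load at most $16\log n/\log\log n$. We extend their theorem to all abelian groups and replace its constant factor by an additive error, which vanishes for cyclic groups.

Let $G$ be an abelian group of order $n\ge2$, and let $2G=\{g+g:g\in G\}$. A \emph{random linear map} $h:\{0,1\}^u\to G$ is given by $h(x)=\sum_i x_ia_i$, with $a_1,\dots,a_u$ independent and uniform in $G$. For $G=\F_2^\ell$ this is a random matrix. Write $M(S,h)=\max_g|h^{-1}(g)\cap S|$, and let $M_n$ be the maximum load when $n$ balls are thrown independently and uniformly into $n$ bins.

\begin{theorem}\label{thm:main}
For every abelian group $G$ of order $n$ and every $S\subseteq\{0,1\}^u$ of size $n$,
\[\E[M(S,h)]\le \E[M_n]+\tfrac32+o(1).\]
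If $G=\Z_n$, or more generally if $|2G|\ge n^\gamma$ for a fixed $\gamma>0$, then
\[\E[M(S,h)]\le \E[M_n]+o(1).\]
The error terms tend to zero as $n\to\infty$, uniformly in $G$, $u$ and $S$.
\end{theorem}

Unit vectors receive independent hash values, so the second bound is attained. Thus, modulo $n$, no key set is noticeably worse than one that is hashed fully at random.

\subsection{Motivation}

The max-load is the longest search in a hash table with chaining. For a fully random function it is $(1+o(1))\ln n/\ln\ln n$, it is concentrated on two values, and it exceeds a large constant multiple of its mean with polynomially small probability. A constant-factor bound on the expectation captures only part of this behavior.
\begin{center}\emph{Can linear hashing match a fully random function in all of these respects?}\end{center}

\subsubsection*{Linear Hash Functions}

Random matrices over $\F_2$ go back to Carter and Wegman \cite{CW}. Replacing XOR by machine addition changes the group to $\Z_{2^\ell}$ and gives the subset-sum hash, studied in cryptography by Impagliazzo and Naor \cite{IN}. The description length and the number of word operations stay the same. Other groups allow any table size. Simple tabulation \cite{PT}, with any number of characters and with table entries added in $G$, is also a special case: write each character in unary.

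It matters that the keys are bit strings. When their coordinates range over a large field, linear maps can have polynomial max-load \cite{ADMPT}. See \cite{BCKKW} for recent lower bounds on modular hashing of integer keys.

\subsubsection*{The Max-Load of Linear Maps}

Over $\F_2$, Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{ADMPT} proved an $O(\log n\log\log n)$ bound on the expectation. The optimal order was reached in \cite{JKZ}, together with an $O(1/K^2)$ bound on the probability of exceeding it by a factor $K$. Bshouty \cite{Bsh} tuned that argument to match $\E[M_n]$ up to an additive $o(\log n\log\log\log n/(\log\log n)^2)$, and improved the tail by a polylogarithmic factor. Dhar and Dvir \cite{DD} and Lund \cite{Lund} proved two-sided bounds when there are many keys per bin. Kumar and Mon obtained the optimal order of the expectation over every fixed finite field (see the account in \cite{Lund}). All of these results concern vector spaces.

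\subsection{Our Results}

For $m\ge1$ keys, put $\mu=m/n$ and let $\tau=\tau(m,n)>\mu$ solve
\[\tau\ln(\tau/\mu)-\tau+\mu=\ln n.\]
This is the load at which the Chernoff bound for one bin of a fully random function equals $1/n$. It has the same order as the expected max-load of such a function, and $\tau(n,n)\sim\ln n/\ln\ln n$. Our first bound has no error term and no hypothesis on the group.

\begin{theorem}\label{thm:all}
For every abelian group $G$ of order $n$ and every $S\subseteq\{0,1\}^u$ of size $m$,
\[\E[M(S,h)]\le\tau(m,n)\le\mu+\sqrt{2\mu\ln n}+\tfrac13\ln n,
\qquad \E\Big[\min_g|h^{-1}(g)\cap S|\Big]\ge\mu-\sqrt{2\mu\ln n}.\]
\end{theorem}

The next results assume that $2G$ is large. This covers all cyclic groups and all groups of odd order.

\begin{theorem}\label{thm:tail}
For every $\gamma\in(0,1]$ there are $c,K_0>0$ such that, if $|2G|\ge n^\gamma$, then for every $S\subseteq\{0,1\}^u$ of size $m$ and every $K\ge K_0$,
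\[\Pr[M(S,h)\ge K\tau(m,n)]\le n^{-c\log K}.\]
\end{theorem}

Both the bound and the hypothesis are best possible (Appendix~\ref{app:lower}). In every group, for $2\le K\le\sqrt n$, some set of $n$ keys has tail at least $n^{-O(\log K)}$. The conclusion fails whenever $|2G|=n^{o(1)}$. Over $\F_2$, no constant $K$ gives a polynomially small tail.

Finally, we find the distribution of the max-load. It depends on the key set through one number,
\[\alpha=\alpha(S)=\max_{v\in\Z^u}\frac{|S\cap(v-S)|}{|S|},\]
which measures how close $S$ is to being centrally symmetric. Put $\lambda_t=n/(e\cdot t!)$.

\begin{theorem}\label{thm:law}
Fix $\gamma\in(0,1]$. Uniformly over groups with $|2G|\ge n^\gamma$, sets $S\subseteq\{0,1\}^u$ of size $n$, and integers $t\ge1$,
\[\Pr[M(S,h)<t]=\exp\big(-(1-\alpha^t/2)\,\lambda_t\big)+o(1).\]
\end{theorem}

For a fully random function the corresponding probability is $e^{-\lambda_t}+o(1)$. So $M(S,h)$ is asymptotically stochastically dominated by $M_n$, and has the same asymptotic law unless $S$ is nearly symmetric. The correction has a simple source. If $S=v-S$, then bins $g$ and $h(v)-g$ always have equal loads, and heavy bins come in pairs.

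We do not know whether the $3/2$ in Theorem~\ref{thm:main} can be removed when $|2G|=n^{o(1)}$. In particular, this remains open for $\F_2^\ell$.

\subsubsection*{Comparison with Erd\H{o}s and Hall}

When $S$ is the whole cube, the load of $g$ is the number of representations of $g$ as a subset sum of random elements, a quantity studied by Erd\H{o}s and R\'enyi \cite{ER}. Erd\H{o}s and Hall \cite{EH} showed, for $u=\log n+O(1)$ and groups with few elements of each fixed order, that the fraction of bins with any fixed load follows the Poisson law. Ma and Tang \cite{MT} recently studied the empty bins in $\Z_p$ through factorial moments and Bonferroni's inequalities, tools that we also use. Theorem~\ref{thm:law} treats arbitrary subsets of cubes of any dimension, at loads reached by only a $1/n$ fraction of the bins.

\subsection{Proof Overview}

For Theorem~\ref{thm:all} we keep the exponential potential of \cite{JKZ}, and their observation that a random shift multiplies potentials in expectation. They reveal the kernel one vector at a time, which uses the vector space structure. We reveal one coefficient $a_i$ at a time, in the spirit of \cite{ER,PT}, and track the logarithm of the potential. Its expectation is subadditive, and the theorem follows in a few lines.

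Polynomial tails need a different argument. The moments of the load of a bin are governed by the number of keys in the span of $r$ random keys. Modulo $2$ this can be exponential in $r$. We show that modulo $4$ or an odd prime it is $O(r)$ with high probability. The input is that subsets of the cube have small additive energy \cite{KT,DGIM}, so few vectors occur often as a sum or difference of two keys. We call these vectors \emph{links}. Adding a random key to a span usually brings in only that key and its translates and reflections along links. Each exception costs a polynomial factor in probability. Moreover, every span can be built in an order in which no step more than doubles the number of keys. A span with $Kr$ keys therefore needs $\Omega(\log K)$ exceptions or independent links, which gives Theorem~\ref{thm:tail}.

For Theorem~\ref{thm:law} we show that tuples of $O(\log n/\log\log n)$ pairwise unlinked keys are hashed independently on average. It remains to understand pairs of heavy bins joined by a link. Almost all such pairs are mirror images under the most frequent sum. After discarding one bin from each mirror pair, the number of heavy bins is asymptotically Poisson.

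\section{Preliminaries}

\subsection{Notation}

We write $\log$ for $\log_2$ and $[r]$ for $\{1,\dots,r\}$. Throughout, $n=|G|$, $H=|2G|$, $m=|S|$, $\mu=m/n$, and $M=M(S,h)$. A \emph{key} is an element of $S$. The \emph{content} of bin $g$ is $h^{-1}(g)\cap S$, and its size is $L_S(g)$. Asymptotic statements are uniform in $G,u,S$, but may depend on $\gamma$ and on other parameters declared fixed.

\subsection{Inequalities}

\begin{fact}\label{fact:tau}
We have $\tau=\min_{b>1}\frac{\ln n+\mu(b-1)}{\ln b}\le\mu+\sqrt{2\mu\ln n}+\frac13\ln n$. Also, $\mu^rr^{t-r}\le\tau^t$ for $1\le r\le t\le\ln n$.
\end{fact}

\begin{proof}
The maximum of $\tau\ln b-\mu(b-1)$ is $\ln n$, attained at $b=\tau/\mu$. This gives the formula. For the upper bound take $b=e^x$ with $1/x=1/3+\sqrt{\mu/(2\ln n)}$, and use $e^x-1-x\le x^2/(2-2x/3)$.

The last claim is clear if $r\le\tau$. Otherwise, $(\mu/\tau)^\tau\le1/n$ gives
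$\mu^rr^{t-r}=\tau^t(r/\tau)^t(\mu/r)^r\le\tau^te^{tr/\tau}n^{-r/\tau}\le\tau^t$.
\end{proof}

\begin{fact}\label{fact:random}
Let $\tau=\tau(n,n)$, and let $t$ be an integer with $|t-\tau|\le3$. Then
\[\lambda_t=(1+o(1))\frac{\tau^{\tau-t}}{\sqrt{2\pi\tau}}\qquad\text{and}\qquad\Pr[M_n<t]\le e^{-(1-o(1))\lambda_t}.\]
\end{fact}

\begin{proof}
The first estimate is Stirling's formula, since $(\tau/e)^\tau=n/e$. A given bin receives exactly $t$ independent balls with probability $(1+o(1))\lambda_t/n$. The loads are negatively associated \cite{DR}, so the probability that all are below $t$ is at most the product of the individual probabilities.
\end{proof}

\section{Warmup: Optimal Average Max-Load in Every Group}\label{sec:warm}

For $b>0$, let $\Phi(S)=\frac1n\sum_{g\in G}b^{L_S(g)}$.

\begin{lemma}\label{lem:log}
For every $S\subseteq\{0,1\}^u$, we have $\E[\ln\Phi(S)]\le|S|(b-1)/n$.
\end{lemma}

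\begin{proof}
Induct on $u$. If $u=0$, then $|S|\le1$ and $\Phi(S)=1+|S|(b-1)/n$. For $u\ge1$, write $S=(S_0\times\{0\})\cup(S_1\times\{1\})$. Then $L_S(g)=L_{S_0}(g)+L_{S_1}(g-a_u)$, where $L_{S_0}$ and $L_{S_1}$ depend only on $a_1,\dots,a_{u-1}$. Hence $\E_{a_u}[\Phi(S)]=\Phi(S_0)\Phi(S_1)$, and Jensen's inequality gives
\[\E_{a_u}[\ln\Phi(S)]\le\ln\Phi(S_0)+\ln\Phi(S_1).\]
Take expectations and apply the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Every bin satisfies $L_S(g)\ln b\le\ln n+\ln\Phi(S)$. For $b>1$, apply this to a heaviest bin. Lemma~\ref{lem:log} and Fact~\ref{fact:tau} give the upper bounds. For $b=e^{-x}<1$, apply it to a lightest bin:
\[\E[\min_gL_S(g)]\ge\frac{\mu(1-e^{-x})-\ln n}{x}\ge\mu-\frac{\mu x}2-\frac{\ln n}x.\]
Take $x=\sqrt{2\ln n/\mu}$.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:main}]
Fix $\eps\in(0,1)$ and let $t=\lfloor\tau-1/2-\eps\rfloor$. By Fact~\ref{fact:random}, $\Pr[M_n<t]\le\exp(-\Omega(\tau^\eps))=o(1/\tau)$. So $\E[M_n]\ge\tau-3/2-\eps-o(1)$, whereas $\E[M]\le\tau$. Let $\eps\to0$.
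\end{proof}

\section{Introducing Links and Weights}

From now on $m\ge2$, and every key has an additional coordinate $x_0=1$ with its own random coefficient $a_0$. This only permutes the bins. We extend $h$ linearly to $\Z^{u+1}$.

A \emph{modulus} $q$ is either $4$ or an odd prime, and $p$ denotes its prime divisor. For a list $T$ of integer vectors, $\sn T$ is the $\Z_q$-span of their reductions. An integer vector lies in a span if its reduction does. A vector is \emph{short} if it is a key, a sum of two keys, or a difference of two keys.

Reduction modulo $p$ is injective on keys. Since $q\ge3$, reduction modulo $q$ is injective on $S+S$ and on $S-S$. A $d$-dimensional subspace over a field projects injectively onto some $d$ coordinates, as in Odlyzko's lemma \cite{Odl}. It follows that
\begin{equation}\label{eq:odl}
\text{a span of $d$ vectors contains at most $2^d$ keys, $4^d$ sums and $4^d$ differences.}
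\end{equation}
The bound on keys also holds for spans modulo $2$.

\subsection{Links}

Coordinate $0$ distinguishes sums from differences. Put $\eps_v=1$ for $v\in S-S$ and $\eps_v=-1$ for $v\in S+S$, and define
\[\sigma_v(x)=v+\eps_vx,\qquad S_v=\{x\in S:\sigma_v(x)\in S\},\qquad\alpha_v=|S_v|/m.\]

\begin{fact}\label{fact:energy}
For an integer $j\ge2$, let $\kappa_j=\log(1+2^{1-j})$. Both $\sum_{v\in S-S}\alpha_v^j$ and $\sum_{v\in S+S}\alpha_v^j$ are at most $m^{\kappa_j}$.
\end{fact}

\begin{proof}
De Dios Pont, Greenfeld, Ivanisvili, and Madrid \cite[Theorem 1]{DGIM} proved that, for every subset $S$ of a Boolean cube, the system $x_1-y_1=\dots=x_j-y_j$ has at most $|S|^{\log(2^j+2)}$ solutions in $S$. The case $j=2$ is due to Kane and Tao \cite{KT}. This is the first bound.

For $d=(d_2,\dots,d_j)$, let $c(d)$ count the keys $x$ with all $x+d_i\in S$. After multiplication by $m^j$, our two sums are $\sum_dc(d)^2$ and $\sum_dc(d)c(-d)$. The second is at most the first by Cauchy--Schwarz.
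\end{proof}

\begin{definition}
Let $0<\theta\le1/10$. A \emph{$\theta$-link} is a nonzero sum or difference $v$ with $\alpha_v\ge m^{-\theta}$. Keys $x,y$ are \emph{$\theta$-linked} if $y=\sigma_v(x)$ for some $\theta$-link $v$.
\end{definition}

By Fact~\ref{fact:energy}, there are at most $2m^{\kappa_j+\theta j}$ $\theta$-links for every $j\ge2$, and in particular at most $2m^{0.79}$. Every link has an entry $\pm1$, because a sum with no such entry has the form $2x$, and $\alpha_{2x}=1/m$. Being linked is symmetric, and no key is linked to itself.

\begin{claim}\label{clm:one}
If $v$ is a link, then $\sn v$ contains no key, and every link $v'\in\sn v$ equals $\pm v$.
\end{claim}

\begin{proof}
If $cv$ were a key, coordinate $0$ would force $v$ to be a sum and $2c\equiv1$. An entry $1$ of $v$ would force $c\in\{0,1\}$, a contradiction.

Now let $v'\equiv cv$. Since $v'$ has an entry $\pm1$, the scalar $c$ is a unit. By coordinate $0$, both links are differences or both are sums. For differences, an entry $\pm1$ of $v$ gives $c=\pm1$. For sums, it gives $c\in\{1,2\}$, and $2c\equiv2$ leaves $c=1$. Injectivity of reduction finishes the proof.
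\end{proof}

\subsection{Adding One Key to a Span}

The modulus can be as large as $n$, so a union bound over all coefficients is too expensive. The next lemma shows that few systems of coefficients ever occur. Its bound, like the others in this subsection, is uniform in $q$.

\begin{lemma}\label{lem:rel}
Fix $j$, and let $W$ be spanned by at most $d$ short vectors, where $d\ge1$. As $x$ ranges over $S^j$, the set
\[\Rel(x)=\Big\{(c,w)\in\Z_q^j\times W:\sum_ic_ix_i=w\Big\}\]
takes at most $2^{O(d)}$ values.
\end{lemma}

\begin{proof}
If $q=4$, then $\Rel(x)$ is isomorphic to a subgroup of $\Z_4^j$. It is therefore generated by $j$ elements of a fixed set of size at most $4^{j+d}$.

If $q$ is prime, choose a set $I$ of at most $d$ coordinates onto which $W$ projects bijectively. Let $w_i\in W$ agree with $x_i$ on $I$. There are at most $2^{jd}$ possibilities for $(w_1,\dots,w_j)$; fix one. We have $\sum c_ix_i\in W$ exactly when $\sum c_i(x_i-w_i)=0$, and then $\sum c_ix_i=\sum c_iw_i$. The coordinates fall into at most $4^d$ classes on which all elements of $W$ are constant. So the columns of the matrix with rows $x_i-w_i$ come from a fixed list of at most $4^d2^j$ vectors. Its left kernel is determined by at most $j$ of them.
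\end{proof}

Adding a key $x\notin W$ to a span $W$ multiplies its size by $q$, unless $q=4$ and $2x\in W$. In that case the size doubles, and we call $x$ a \emph{half step}.

\begin{definition}
A key $x\notin W$ is \emph{$\theta$-ordinary} over $W$ if it is not a half step, and every key in $(W+\sn x)\setminus W$ is either $x$ or $\sigma_v(x)$ for a $\theta$-link $v\in W$. All other keys outside $W$ are \emph{$\theta$-exceptional}.
\end{definition}

\begin{lemma}\label{lem:step}
Let $W$ be spanned by at most $d$ short vectors, where $d\ge1$. Over $W$, at most $4^d$ keys are half steps, and at most $2^{O(d)}m^{1-\theta}$ keys are $\theta$-exceptional.
\end{lemma}

\begin{proof}
The first bound holds because $2x\bmod4$ determines $x$. For any other exceptional $x$, there is a key $y=cx+w$, with $c\ne0$ and $w\in W$, that violates the definition.

If $c=\pm1$, then $v=y\mp x$ is a nonzero sum or difference in $W$ that is not a $\theta$-link, and $x\in S_v$. By \eqref{eq:odl}, this accounts for at most $2\cdot4^dm^{1-\theta}$ keys.

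If $q=4$ and $c=2$, then $w$ determines $y\bmod2$, hence $y$, hence $x$. This accounts for at most $4^d$ keys.

Finally, let $q$ be prime and $c\ne\pm1$. The residues $0,1,-c,1-c$ are distinct, so $(c,w)$ determines $x$ from $y-cx=w$. Since $x\notin W$, the element $(1,-c,w)$ is the only one in $\Rel(y,x)$ with first coordinate $1$. Lemma~\ref{lem:rel} leaves $2^{O(d)}$ possibilities.
\end{proof}

\subsection{Weights}

Let $Q$ consist of $4$ and the odd primes dividing $n$, so $|Q|\le1+\log n$. For a list $T$ of integer vectors, let $\rho_2(T)$ be its rank modulo $2$, let $\rho_q(T)=\log_q|\sn T|$, and define
\[\wt_q(T)=(n/H)^{-\rho_2(T)}H^{-\rho_q(T)}.\]
The weight is at least $n^{-|T|}$, and it cannot increase when vectors are appended.

\begin{lemma}\label{lem:wt}
Let $q\in Q$ minimize $\rho_q(T)$. Then $\Pr[h(T)=\mathbf g]\le\wt_q(T)$ for all $\mathbf g\in G^{|T|}$. If $\rho_q(T)=|T|$, then $h(T)$ is uniform on $G^{|T|}$.
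\end{lemma}

\begin{proof}
Let $d_1,\dots,d_{|T|}$ be the Smith invariants of the matrix with rows $T$, padded with zeros. Then $h(T)$ is uniform on a subgroup isomorphic to $\bigoplus_id_iG$. For a prime $s$, exactly $\rho_s(T)$ invariants are coprime to $s$. Exactly $2(\rho_4(T)-\rho_2(T))$ invariants are $2$ modulo $4$. Writing $G_s$ for the Sylow $s$-subgroup, the order of our subgroup is at least
\[|G_2/2G_2|^{\rho_2(T)}\,|2G_2|^{\rho_4(T)}\prod_{s\text{ odd}}|G_s|^{\rho_s(T)}\ge(n/H)^{\rho_2(T)}H^{\rho_q(T)}.\]
If $\rho_q(T)=|T|$, then $\rho_4(T)=\rho_2(T)=|T|$, and this order is $n^{|T|}$.
\end{proof}

Fix $q$ and a list $z$ of short vectors. A \emph{chain over $z$} is a sequence of keys, each outside the span of $z$ and the earlier entries. The \emph{chain of} a tuple $x$ is the subsequence $B$ of entries that lie outside the span of $z$ and the earlier entries. It satisfies $\sn{z,B}=\sn{z,x}$ and $\wt_q(z,x)\le\wt_q(z,B)$. The next lemma shows that a rare family of chains has small total weight.

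\begin{lemma}\label{lem:transfer}
Suppose $H\ge n^\gamma$, $\mu\ge n^{-\gamma/8}$ and $4^{|z|+r}\le n^{\gamma/8}$. If $\mathcal B\subseteq S^r$ is a set of chains over $z$ of density $\delta=|\mathcal B|/m^r$, then
\[\sum_{B\in\mathcal B}\wt_q(z,B)\le2^{r+1}\mu^r\delta^{\gamma/8}\wt_q(z).\]
\end{lemma}

\begin{proof}
Appending a key $x\notin\sn T$ to $T$ multiplies the weight by $1/n$ if both $\rho_2$ and $\rho_q$ increase by one. Otherwise call the step \emph{shallow}. A shallow step multiplies the weight by at most $H^{-1/2}$. At most $4^{|T|}$ keys give one: for odd $q$ they lie in the span of $T$ modulo $2$, and for $q=4$ they are half steps. Summed over $x$, the non-shallow factors total at most $\mu$, and the shallow factors total at most $n^{-3\gamma/8}\le\mu n^{-\gamma/4}$.

Write $\delta=n^{-A}$. The chains in $\mathcal B$ with at most $A/2$ shallow steps contribute at most $\delta m^rn^{A/2-r}\wt_q(z)=\mu^r\delta^{1/2}\wt_q(z)$. Summing over the positions of the shallow steps, the others contribute at most $2^r\mu^rn^{-\gamma A/8}\wt_q(z)$.
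\end{proof}

\section{Optimal Max-Load With High Probability}

\subsection{Random Spans Contain Few Keys}

Write $\nu(W)$ for the number of keys in a span $W$.

\begin{lemma}\label{lem:rich}
There is an absolute constant $C_0$ such that, for every modulus, all integers $r,k\ge1$, and independent uniform keys $X_1,\dots,X_r$,
\[\Pr\big[\nu(\sn{X_1,\dots,X_r})>r4^k\big]\le\big(2^{C_0r}m^{-1/10}\big)^k.\]
\end{lemma}

\begin{proof}
We may assume $2^{C_0r}\le m^{1/10}$, so $r\le m$. Take $\theta=1/10$, and let $F=\sn{X_1,\dots,X_r}$.

Suppose first that $F$ contains $k$ links that are independent modulo $p$. By basis exchange, some $k$ of the $X_j$ lie, modulo $p$, in the span of these links and the other $r-k$ keys. By \eqref{eq:odl}, this has probability at most
\[(2m^{0.79})^k\,r^k\,(2^r/m)^k\le\big(2^{O(r)}m^{-1/5}\big)^k.\]
It remains to consider spans $F$ whose links have rank less than $k$ modulo $p$.

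\emph{Ordering the keys of $F$.} Let $T_0$ be the set of keys in $F$. While $|T_i|>1$, split $T_i$ by a coordinate that is not constant on it, and let $T_{i+1}$ be a larger part. The keys in $\sn{T_i}$ are exactly those of $T_i$. Indeed, if $T_{i+1}=\{x\in T_i:x_c=\xi\}$, then the linear form $x_c-\xi x_0$ vanishes on $\sn{T_{i+1}}$ and equals $\pm1$ on $T_i\setminus T_{i+1}$.

List $T_0$ so that every $T_i$ is an initial segment, and take the chain of this list. Let $W_j$ be the span of its first $j$ entries. The chain spans $F$ and has length at most $2r$. Its first entry is ordinary. If a later entry, say the $j$th, lies in $T_i\setminus T_{i+1}$, then $T_{i+1}\subseteq W_{j-1}$ and $W_j\subseteq\sn{T_i}$. Therefore
\[\nu(W_j)\le2\nu(W_{j-1})\qquad(j\ge2).\]
An ordinary entry $x$ adds at most $2^k$ keys, because modulo $p$ they lie in the span of $x$ and the links of $F$.

Suppose the chain has $b$ ordinary and $s$ exceptional entries. Then $b\le r$, and $\nu(F)\le r2^{k+s}$. Thus $\nu(F)>r4^k$ implies $s>k$ and $\nu(F)\le r4^s$.

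\emph{Counting the spans.} Let $f$ of the exceptional entries not be half steps. Then
\[d:=\log_q|F|=b+f+(s-f)/2\le r.\]
The exceptional entries cut the chain into $s+1$ blocks of ordinary entries. Whether a key is exceptional depends only on the span before it, so we may specify each block as an unordered set. By Lemma~\ref{lem:step} and the multinomial theorem, the number of spans with parameters $b,s,f$ is at most
\[\frac{((s+1)m)^b}{b!}\,2^{O(rs)}m^{0.9f}\le\frac{2^{O(rs)}m^{d-s/10}}{b!}.\]
The random keys all fall in a given such span with probability at most $(r4^s/m)^r\le4^{rs}(r/m)^d$. Since $r^d/b!\le r^se^r$, these spans have total probability at most $2^{O(rs)}m^{-s/10}$. Summing over $b$, $f$ and $s>k$ proves the lemma for large enough $C_0$.
\end{proof}

\subsection{Using the Span Bound to Analyze Moments}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $t=\lceil c_1\log n\rceil$, where $c_1=c_1(\gamma)>0$ is small. We show that $\E[M^t]\le(C_1\tau)^t$ for some $C_1=C_1(\gamma)\ge1$. Markov's inequality then gives $\Pr[M\ge K\tau]\le K^{-t/2}$ for $K\ge C_1^2$, as required.

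If $t=1$, use Theorem~\ref{thm:all}. Otherwise $n>2^{1/c_1}$ is large and $t\le2c_1\log n$. We may also assume $m\ge n^{1-\gamma/8}$. Indeed, a smaller set can be padded to size $\lceil n^{1-\gamma/8}\rceil$, increasing $u$ if necessary. At that size $\tau=O(1/\gamma)$ by Fact~\ref{fact:tau} with $b=1/\mu$, while always $\tau\ge\E[M]\ge1$.

All bins have the same load distribution, so Lemma~\ref{lem:wt} gives
\[\E[M^t]\le n\,\E[L_S(0)^t]\le n\sum_{q\in Q}\sum_{x\in S^t}\wt_q(x).\]
Fix $q$. A tuple is specified by its chain $B$, the positions of $B$, and the remaining entries, which are keys in $\sn B$. Hence
\[\sum_{x\in S^t}\wt_q(x)\le\sum_{r=1}^t\binom tr\sum_{\text{chains }B\in S^r}\wt_q(B)\,\nu(\sn B)^{t-r}.\]
For small $c_1$, Lemma~\ref{lem:rich} shows that the chains with $\nu(\sn B)>r4^k$ have density at most $n^{-k/20}$. By Lemma~\ref{lem:transfer}, the inner sum is at most
\[2^{r+1}\mu^r\sum_{k\ge0}(r4^{k+1})^{t-r}n^{-\gamma k/160}\le4\cdot8^t\mu^rr^{t-r}\le4(8\tau)^t.\]
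Here we chose $c_1$ so that $4^tn^{-\gamma/160}\le1/2$, and used Fact~\ref{fact:tau}. We conclude that $\E[M^t]\le4n|Q|(16\tau)^t\le(C_1\tau)^t$.
\end{proof}

\section{The Distribution of the Max-Load}\label{sec:law}

In this section $m=n$, $H\ge n^\gamma$, and $n$ is large. Choose $j$ with $\kappa_j\le\gamma/400$, and fix $\theta=\gamma/(400j)$. A \emph{link} now means a $\theta$-link, and the set $P$ of links satisfies
\[|P|\le n^{\gamma/100}.\]
A set of keys is \emph{unlinked} if no two of them are linked. Let $\cU_N$ be the set of unlinked $N$-tuples of distinct keys. It contains all but an $O(N^2(|P|+1)/n)$ fraction of $S^N$.

\subsection{Unlinked Keys Are Independent on Average}

Given $q$, a list $z$ of short vectors and $B\in S^r$, let $D(B)$ count the keys in $\sn{z,B}$ that are neither equal nor linked to an entry of $B$. The following complement to Lemma~\ref{lem:rich} is proved in Appendix~\ref{app:stray}.

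\begin{lemma}\label{lem:stray}
For fixed $C,A\ge1$ there is a constant $D_0$ such that the following holds for large $n$. For every modulus, every list $z$ of at most $C$ short vectors, and every $r\le C\ln n/\ln\ln n$, a uniform $X\in S^r$ satisfies $\Pr[D(X)>D_0]\le n^{-A}$.
\end{lemma}

\begin{lemma}\label{lem:indep}
Fix $C\ge1$. Let $N\le C\ln n/\ln\ln n$, let $z$ be a list of at most $C$ short vectors, and let $\mathbf g\in G^{|z|+N}$.
\begin{enumerate}
\item[(a)] $\sum_{x\in\cU_N}\Pr[h(z,x)=\mathbf g]\le n^{o(1)}\max_{q\in Q}\wt_q(z)$.
\item[(b)] If $z$ is empty or a single link, then $\sum_{x\in\cU_N}\big|\Pr[h(z,x)=\mathbf g]-n^{-|z|-N}\big|\le n^{-|z|-\gamma/90}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q\in Q$. We estimate $\sum_{x\in\cU_N}\wt_q(z,x)/\wt_q(z)$ by grouping tuples according to their chain $B$ over $z$. The entries outside $B$ are distinct keys counted by $D=D(B)$. So a chain arises from at most $2^N\min\{D!,\max(1,D)^N\}$ tuples. Note that $2^N=n^{o(1)}$ and $(N+2C)^N\le n^{C+o(1)}$. We apply Lemma~\ref{lem:transfer} to each chain length, in three ranges of $D$.

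\emph{Large $D$.} The span of $z$ lies in the span of at most $2C$ keys. Fixing these keys in Lemma~\ref{lem:rich} costs a factor of at most $n^{2C}$. So the chains with $D>(N+2C)4^k$ have density at most $n^{2C-k/20}$. Those that also have $D\le(N+2C)4^{k+1}$ contribute at most
\[n^{C+o(1)}\,4^{kN}\,n^{(2C-k/20)\gamma/8}\le n^{2C-\gamma k/200}.\]
For a large constant $k_0$, the sum over $k\ge k_0$ is at most $1/n$.

\emph{Intermediate $D$.} Apply Lemma~\ref{lem:stray} with $A=8(C+2)/\gamma$. The chains with $D_0<D\le(N+2C)4^{k_0}$ contribute at most $n^{C-\gamma A/8+o(1)}\le1/n$.

\emph{Small $D$.} A chain with $D\le D_0$ arises from $n^{o(1)}$ tuples, so these chains contribute $n^{o(1)}$. Together with Lemma~\ref{lem:wt}, this proves (a).

For (b), we have $\rho_q(z)=|z|$ and $\wt_q(z)=n^{-|z|}$. Call a chain \emph{plain} if each entry is $\frac1{10}$-ordinary over the preceding span $W$ and brings no new $\frac1{10}$-link into it. If $x$ brings in $v$, then $x$ or $2x$ lies in $W+\sn v$. This leaves $n^{o(1)}$ choices of $x$ for each of at most $2n^{0.79}$ vectors $v$. With Lemma~\ref{lem:step}, it follows that the chains that are not plain have density at most $n^{-1/10+o(1)}$.

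If $B$ is plain, Claim~\ref{clm:one} shows that the only $\frac1{10}$-links in $\sn{z,B}$ are $\theta$-links, and that $\sn z$ contains no key. Hence $D(B)=0$. A tuple $x\in\cU_N$ with chain $B$ must then equal $B$, and $\rho_q(z,x)=|z|+N$. Restricting the small range to chains that are not plain therefore gives
\[\sum_{x\in\cU_N:\ \rho_q(z,x)<|z|+N}\wt_q(z,x)\le n^{-|z|-\gamma/80+o(1)}.\]
By Lemma~\ref{lem:wt}, each nonzero term in (b) is at most $\wt_q(z,x)$ for some $q\in Q$ with $\rho_q(z,x)<|z|+N$. Sum over $q$.
\end{proof}

\subsection{Counting the Heavy Bins}

Let $t$ be an integer with $|t-\tau|\le3$, so $t!=n^{1+o(1)}$ and $\lceil t/2\rceil!=n^{1/2+o(1)}$. Write $\lambda=\lambda_t$ and $\beta=1-\alpha^t/2\in[1/2,1]$.

\begin{claim}\label{clm:inside}
With probability $1-n^{-\Omega(1)}$, every bin with at least $t$ keys has unlinked content. Moreover,
\[\Pr[M>t]\le n^{-\Omega(1)}+O(\lambda/t).\]
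\end{claim}

\begin{proof}
Each link has an entry $\pm1$, and two distinct sums differ somewhere by $\pm1$ or $\pm2$. So, except with probability $|P|/n+|P|^2/H$, no difference link hashes to $0$ and $h$ is injective on the sum links.

On this event, the linked pairs in a bin $g$ all have the form $\{x,v-x\}$ for a single link $v$ with $h(v)=2g$. They form a matching. If such a pair exists and the bin has at least $t$ keys, then it contains $\lceil t/2\rceil$ unlinked keys. By Lemma~\ref{lem:indep}(a) with $z=(v)$, summed over $v$ and $g$, this has probability at most $|P|n^{o(1)}/\lceil t/2\rceil!=n^{-\Omega(1)}$.

Finally, by Lemma~\ref{lem:indep}(b), the expected number of unlinked $(t+1)$-sets that share a bin is at most $(1+o(1))n/(t+1)!=O(\lambda/t)$.
\end{proof}

Let $v_*$ be a sum with $\alpha_{v_*}=\alpha$, and write $\sigma=\sigma_{v_*}$. Fix a total order on the $t$-subsets of $S$. Call such a subset $T$ \emph{redundant} if $v_*$ is a link, $\sigma(T)\subseteq S$, and $\sigma(T)$ strictly precedes $T$. Call $T$ \emph{canonical} if it is unlinked and not redundant.

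A $\beta+o(1)$ fraction of the $t$-subsets are canonical. If $v_*$ is not a link, this holds because $\alpha^t=o(1)$. Otherwise, the subsets of $S_{v_*}$ form an $\alpha^t+o(1)$ fraction, and $\sigma$ pairs them up, apart from invariant subsets, which contain linked pairs.

A bin is \emph{marked} if its content is a canonical $t$-set. Two marked bins are \emph{adjacent} if a key in one is linked to a key in the other. A \emph{free $k$-tuple} is an ordered tuple of $k$ distinct, pairwise non-adjacent marked bins.

\begin{claim}\label{clm:free}
For fixed $k\ge1$, the expected number of free $k$-tuples is $(1+o(1))(\beta\lambda)^k$.
\end{claim}

\begin{proof}
Fix distinct bins $g_1,\dots,g_k$. Let $x$ range over the tuples in $\cU_{kt}$ whose $k$ consecutive blocks of length $t$ are canonical. For fixed $j\ge0$, let $y$ range over $j$-tuples of distinct further keys. Put
\[\Sigma_j=\sum_{x,y}\Pr\big[\text{block $i$ of $x$ hashes to $g_i$ for all $i$, and $h(y)\in\{g_1,\dots,g_k\}^j$}\big].\]
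By Bonferroni's inequalities, the partial sums of $\sum_j(-1)^j\Sigma_j/j!$ alternately bound the quantity $t!^k\Pr[(g_1,\dots,g_k)\text{ is free}]$ from above and below.

By Lemma~\ref{lem:indep}(b), the unlinked tuples $(x,y)$ contribute $k^j\beta^k+o(1)$ to $\Sigma_j$. In any other tuple, $y$ and a suitable entry of $x$ form a list $z\in S^{j+1}$ containing a linked pair, and the rest of $x$ is unlinked. There are at most $n|P|$ linked pairs, each of weight $n^{-2}$. Summing over each further entry of $z$ multiplies the total weight by $O(1)$, since all but $O(1)$ keys contribute a factor $1/n$. Thus $\sum_z\wt_q(z)=O(|P|/n)$ for each $q$. By Lemma~\ref{lem:indep}(a), these tuples contribute $|P|n^{-1+o(1)}=o(1)$.

Let $n\to\infty$, and then let the length of the partial sum grow. The tuple of bins is free with probability $(\beta^ke^{-k}+o(1))/t!^k$. Sum over the $(1+o(1))n^k$ choices of bins.
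\end{proof}

\begin{claim}\label{clm:adjacent}
For fixed $k\ge1$, the expected number of free $k$-tuples whose first bin is adjacent to some marked bin is $o(\lambda^k)$.
\end{claim}

\begin{proof}
Let $(g_1,\dots,g_k)$ be free, with contents $T_1,\dots,T_k$. Let $g'$, with content $T'$, be adjacent to $g_1$. Some link $v$ maps a key of $T_1$ into $T'$, so $g'=h(v)+\eps_vg_1$.

\emph{Case 1: there are a link $v'$ and an index $i$, with $(v',i)\ne(v,1)$, such that}
\begin{equation}\label{eq:double}
h(v)+\eps_vg_1=h(v')+\eps_{v'}g_i.
\end{equation}
If $v'\ne\pm v$, take $z=(v,v')$. By Claim~\ref{clm:one}, $\rho_q(z)\ge3/2$, so $\wt_q(z)\le n^{-1}H^{-1/2}$. There are $n^{k+1}$ values of $(h(z),g_1,\dots,g_k)$ satisfying \eqref{eq:double}.

If $v'=\pm v$, take $z=(v)$, of weight $1/n$. For $i\ne1$ there are $n^k$ such values. For $i=1$ we must have $v'=-v$ and $2h(v)=0$, so there are $n^{k+1}/H$.

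By Lemma~\ref{lem:indep}(a), Case 1 contributes at most $k|P|^2n^{k+o(1)}H^{-1/2}/t!^k=o(\lambda^k)$.

\emph{Case 2: there is no such pair.} Then every linked pair between $\bigcup_iT_i$ and $T'$ has the form $(x,\sigma_v(x))$ with $x\in T_1$. Let
\[T^\circ=T_1\cap S_v,\qquad s=t-|T^\circ|,\qquad T''=T'\setminus\sigma_v(T^\circ).\]
Since $T_1$ and $T'$ are the entire contents of their bins, $\sigma_v(T^\circ)\subseteq T'$, and $T''$ is an $s$-subset of $S\setminus\sigma_v(S_v)$. The sets $T_1,\dots,T_k,T''$ are disjoint, and their union is unlinked. Apply Lemma~\ref{lem:indep}(b) with $z=(v)$, and sum over the $n^{k+1}$ values of $(h(v),g_1,\dots,g_k)$. Dividing by the $(t-s)!\,s!^2\,t!^{k-1}$ orderings, the contribution of a given $v$ and $s$ is at most
\begin{equation}\label{eq:pair}
\Big(\frac n{t!}\Big)^k\binom ts\frac{\alpha_v^{t-s}(1-\alpha_v)^{2s}+n^{-\gamma/90}}{s!}.
\end{equation}
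We have $(n/t!)^k=O(\lambda^k)$, so it suffices to show that the remaining factors sum to $o(1)$. The error terms total at most $|P|2^tn^{-\gamma/90}=o(1)$. The main terms fall into three groups.
\begin{itemize}
\item Those with $s>t/2$ total at most $|P|/\lceil t/2\rceil!=o(1)$, by the binomial theorem.

\item Suppose $s\le t/2$ and $v\ne v_*$. For $j=\lceil3\log\log n\rceil$ we have $n^{\kappa_j}=1+o(1)$. Since $\alpha_0=1$, Fact~\ref{fact:energy} shows that the $\alpha_v^j$ total $o(1)$ over nonzero differences and at most $1+o(1)$ over sums. In particular, $\alpha_v^j\le3/4$ for every link $v\ne v_*$. These terms therefore total at most
\[\sum_{v\in P\setminus\{v_*\}}\alpha_v^{t/2}\sum_{s\ge0}\frac{t^s}{s!^2}\le2(3/4)^{t/(2j)-1}e^{2\sqrt t}=o(1),\]
because $j=O(\log t)$.

\item Suppose $v=v_*$. The value $s=0$ cannot occur, as $\sigma$ would exchange $T_1$ and $T'$, making one of them redundant. For $s\ge1$ we have $(1-\alpha)^s/s!\le2(1-\alpha)/(s+1)$. These terms total at most
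\[\frac2{t+1}\sum_s\binom{t+1}{s+1}\alpha^{t-s}(1-\alpha)^{s+1}\le\frac2{t+1}.\qedhere\]
\end{itemize}
\end{proof}

\subsection{Deducing the Law and the Expectation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
First let $|t-\tau|\le3$. Let $Y$ count the marked bins that are adjacent to no other marked bin. By Claims~\ref{clm:free} and~\ref{clm:adjacent}, for every fixed $k$,
\[\E[Y(Y-1)\cdots(Y-k+1)]=(1+o(1))(\beta\lambda)^k.\]
To prove a uniform estimate, it suffices to consider sequences of instances along which $\beta\lambda$ has a limit $\Lambda\in[0,\infty]$. If $\Lambda=\infty$, the first two moments give $\Pr[M\ge t]\ge\Pr[Y\ge1]\to1$.

If $\Lambda<\infty$, the method of moments shows that $Y$ converges to a Poisson variable of mean $\Lambda$. By Claims~\ref{clm:inside} and~\ref{clm:adjacent}, with probability $1-o(1)$ we have $M\le t$, all bins of load $t$ are unlinked, and no two marked bins are adjacent. On this event, $M\ge t$ is equivalent to $Y\ge1$. Indeed, if a bin of load $t$ has redundant content $T$, then $\sigma(T)$ lies in one bin, is its entire content, and is canonical. Hence $\Pr[M<t]\to e^{-\Lambda}$.

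Finally, put $t_0=\lceil\tau\rceil-3$ and $t_1=\lfloor\tau\rfloor+2$. By Fact~\ref{fact:random}, $\lambda_{t_0}\to\infty$ and $\lambda_{t_1}\to0$. The cases $t<t_0$ and $t>t_1$ follow by monotonicity.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:main}]
Keep $t_0,t_1$ as above. Claim~\ref{clm:inside} gives $\Pr[M>t_1]=O(\tau^{-2})$. Theorem~\ref{thm:tail} gives a constant $K$ with $\Pr[M\ge K\tau]\le n^{-2}$. Since $M\le n$,
\[\E[\max(M-t_1,0)]\le K\tau\cdot O(\tau^{-2})+1/n=o(1).\]
By Theorem~\ref{thm:law},
\[\E[M]\le t_0+\sum_{t=t_0+1}^{t_1}(1-e^{-\lambda_t})+o(1).\]
On the other hand, Fact~\ref{fact:random} gives $\Pr[M_n<t_0]=o(1/\tau)$, and so
\[\E[M_n]\ge t_0\Pr[M_n\ge t_0]+\sum_{t=t_0+1}^{t_1}\Pr[M_n\ge t]\ge t_0+\sum_{t=t_0+1}^{t_1}(1-e^{-\lambda_t})-o(1).\qedhere\]
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:stray}: Few Unlinked Keys in a Random Span}\label{app:stray}

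The case $r=0$ follows from \eqref{eq:odl}, so let $r\ge1$. Note that $2^{O(r)}=n^{o(1)}$. Let $F=\sn{z,X}$. For each key $y\in F$, choose a row $c_y\in\Z_q^r$ with $y-\sum_jc_{yj}X_j\in\sn z$. We show that, after adjoining a bounded number of keys to $z$, all but boundedly many keys of $F$ need only one of the $X_j$. The constants $k_1,k_2,k_3$ below are chosen in this order, so that each step fails with probability at most $n^{-A}/3$.

\medskip\noindent\textbf{Step 1: at most one unit coefficient.}
Choose a set $I$ of keys in $F$ and disjoint $J_1,J_2\subseteq[r]$, all of the same size, such that both submatrices $c[I,J_1]$ and $c[I,J_2]$ are invertible. Take the size as large as possible subject to being at most $k_1$.

We bound the probability that the size is $k=k_1$ by an energy argument in the style of Hal\'asz \cite{Hal}. Fix $J_1,J_2$, condition on the other $X_j$, and let $W$ be their span together with $z$. The event supplies $y\in S^k$, invertible matrices $A_1,A_2$, and $w\in W^k$ with
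\begin{equation}\label{eq:system}
y=A_1X_{J_1}+A_2X_{J_2}+w.
\end{equation}
The systems satisfied by $(y,X_{J_1},X_{J_2})$ are determined by its relation set. By Lemma~\ref{lem:rel}, we may therefore take $(A_1,A_2,w)$ from a fixed list of size $n^{o(1)}$.

For sets $V,V'$, let $\mathsf E(V,V')$ count the solutions of $v_1+v_1'=v_2+v_2'$ with $v_i\in V$ and $v_i'\in V'$. Cauchy--Schwarz gives $\mathsf E(V,V')^2\le\mathsf E(V,V)\mathsf E(V',V')$. Invertible linear maps preserve $\mathsf E(V,V)$. Also $\mathsf E(S,S)$ is the same modulo $q$ as over $\Z$, so it is at most $n^{\log6}$ by Fact~\ref{fact:energy}. By Cauchy--Schwarz again, the number of solutions of \eqref{eq:system} in $S^{3k}$ is at most
\[n^{k/2}\,\mathsf E(A_1S^k,A_2S^k)^{1/2}\le n^{k(1+\log6)/2}\le n^{1.8k}.\]
So the size reaches $k_1$ with probability at most $n^{-k_1/5+o(1)}$.

Suppose it does not, and let $y\in F\setminus I$ be a key. For $i=1,2$, subtract from $c_y$ the combination of the rows in $I$ that agrees with it on $J_i$. The matrix $c[I\cup\{y\},J_i\cup\{j\}]$ is invertible exactly when entry $j$ of this residual row is a unit. If both residual rows had two units outside $J_1\cup J_2$, we could enlarge $I,J_1,J_2$. So one of them has at most one.

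Let $Z_1$ consist of $z$, $I$ and $X_{J_1\cup J_2}$. We have shown that, for every key $y\in F$, there are $j(y)\in[r]$ and $U(y)\subseteq[r]$ with
\begin{equation}\label{eq:residual}
y\in\sn{Z_1,X_{j(y)}}+2\sum_{j\in U(y)}X_j,
\end{equation}
where $U(y)$ is empty if $q$ is odd. For odd $q$, put $Z=Z_1$ and go to Step 3.

\medskip\noindent\textbf{Step 2: removing the even coefficients when $q=4$.}
View the sets $U(y)$ as rows over $\F_2$. Choose a set $I'$ of keys in $F$ and a set $J'\subseteq[r]\setminus j(I')$ of the same size, with $U[I',J']$ invertible. Take the size as large as possible subject to being at most $k_2$.

Suppose the size is $k_2$. Take a union bound over the at most $3k_1$ keys added to $z$ in $Z_1$, the set $J'$, and the indices and coefficients in the $k_2$ equations \eqref{eq:residual}. There are $n^{3k_1+o(1)}$ choices. Given these and the $X_j$ outside $J'$, each equation determines its key $y$ modulo $2$, hence $y$ itself, and hence $\sum_{j\in U(y)}X_j$ modulo $2$. By invertibility, $X_{J'}$ is determined. So this case has probability at most $n^{3k_1-k_2+o(1)}$.

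Otherwise, let $Z$ consist of $Z_1$, $I'$ and $X_{j(I')}$. Consider a key $y\in F\setminus I'$ with $j(y)\notin J'$. Add to $U(y)$ the combination of the rows in $I'$ that makes it vanish on $J'$. By maximality, the result is supported on $j(I')\cup\{j(y)\}$. Adding the corresponding equations \eqref{eq:residual} gives $y\in\sn{Z,X_{j(y)}}$. The keys with $j(y)\in J'$ lie in the span of $Z_1$ and $X_{J'}$ modulo $2$, so there are only $O(1)$ of them.

\medskip\noindent\textbf{Step 3: few exceptional indices.}
Now $Z$ consists of $z$ and at most $k'=3k_1+2k_2$ keys, and all but $O(1)$ keys of $F$ lie in some $\sn{Z,X_j}$. For a fixed list $Z$, Lemma~\ref{lem:step} shows that each $X_j$ is $\theta$-exceptional over $\sn Z$ with probability $O(n^{-\theta})$, independently. So the probability that some such list has $k_3$ exceptional indices is at most $n^{k'-\theta k_3+o(1)}$.

Suppose there are fewer. A key of $\sn{Z,X_j}$ counted by $D(X)$ either lies in $\sn Z$ or shows that $X_j$ is exceptional. By \eqref{eq:odl}, there are $O(1)$ such keys in total. Hence $D(X)=O(1)$. \qed

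\subsection{Theorem~\ref{thm:tail} Is Tight}\label{app:lower}

Here $n$ is large and $\tau=\tau(n,n)$. Each set below is padded with arbitrary keys to size $n$.

\emph{The exponent.} Let $G$ be arbitrary and $2\le K\le\sqrt n$. Put $d=\lceil\log K\rceil$, $m'=\lfloor n/2^d\rfloor$ and $k=\lceil\tau\rceil$. Take the product of $\{0,1\}^d$ with the set of $m'$ unit vectors. The first $d$ coefficients vanish with probability $n^{-d}$. Independently, exactly $k$ of the next $m'$ vanish with probability at least $\frac12(4Kk)^{-k}=n^{-O(\log K)}$. When both events occur, one bin contains at least $2^dk$ keys. Thus
\[\Pr[M\ge K\tau]\ge n^{-O(\log K)}.\]

\emph{The hypothesis.} We adapt the standard subspace example over $\F_2$ (see \cite{Bsh}). Suppose $H\le\sqrt n$, and take the cube $\{0,1\}^\ell$ with $\ell=\lfloor\log n\rfloor$. We have $G/2G\cong\F_2^s$, where $2^s=n/H$. Let $d=\lceil\log(2\tau\log n)\rceil$, so $d\le s\le\ell$.

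There are at least $2^{d(s-d)}$ subspaces of codimension $d$ in $G/2G$. The images of $a_1,\dots,a_\ell$ span any given one with probability at least $2^{-d\ell}/4$. When this happens, more than $n/2$ keys land in $n/2^d$ bins. Since $2^{\ell-s}\le H$,
\[\Pr[M\ge\tau\log n]\ge\tfrac14(2^dH)^{-d}=(H\log n)^{-O(\log\log n)}.\]
If $H=n^{o(1)}$, this exceeds $n^{-c\log K}$ at $K=\log n$ for every fixed $c>0$. For $G=\F_2^\ell$ it is $2^{-O((\log\log n)^2)}$, which is larger than every inverse polynomial.

\end{document}
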